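\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\title[Full theta lifts of generic representations]{Full theta lifts of generic representations\\ for dual pairs $(\Sp_{2n},\Ort(V))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F27}

\begin{document}

\begin{abstract}
For symplectic--even orthogonal dual pairs over a $p$-adic field, we determine the full theta lift, on every level, of each irreducible representation that is isomorphic to its standard module. This class contains all generic representations. The subrepresentations of the lift form a chain, and we give the Langlands data of the successive quotients. The chain can be arbitrarily long. An example shows that the chain property fails for general irreducible representations.
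\end{abstract}

\maketitle

\section{Introduction}

This paper determines the structure of the full theta lifts of generic representations for the dual pair $(\Sp(W),\Ort(V))$ over a nonarchimedean local field $F$ of characteristic $0$.

Fix $\epsilon=\pm1$. Let $W_n$ be a $(-\epsilon)$-Hermitian space over $F$, and let $V_m$ run through a Witt tower of $\epsilon$-Hermitian spaces. The dimensions $n$ and $m$ are even, and the isometry groups are denoted by $G_n$ and $H_m$. For an irreducible representation $\pi$ of $G_n$, write the maximal $\pi$-isotypic quotient of the Weil representation $\omega_{m,n}$ as
\[
\pi\otimes\Theta_l(\pi),\qquad l=n+\epsilon-m .
\]
The full lift $\Theta_l(\pi)$ has finite length. By Howe duality \cite{W1,GT}, it is zero or has a unique irreducible quotient, the small lift $\theta_l(\pi)$.

The small lift is completely understood. It was computed by Mui\'c \cite{Mu2} for discrete series, by Atobe and Gan \cite{AG} for tempered representations, by Baki\'c \cite{B} for generic ones, and by Baki\'c and Hanzer \cite{BH} in general. Less is known about the full lift. Chen and Zou \cite{CZ} proved that it is irreducible or zero under a condition which excludes certain characters from the cuspidal support of $\pi$. Hanzer \cite{H1,H2} recently settled the tempered case, where the length is at most two.

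We treat all representations of the form
\begin{equation}\label{eq:std}
\pi\cong\delta_r\times\dots\times\delta_1\rtimes\pi_0 ,
\end{equation}
where the right-hand side is an irreducible standard module. Thus $\pi_0$ is tempered and the $\delta_i$ are essentially square integrable with positive exponents. The usual twists by $\chi_V$ and $\chi_W$ are built into the symbol $\rtimes$ (see \S\ref{ss:groups}). Generic representations have this form by the standard module conjecture (\cite{Mu1}; see \cite[\S2.7]{B}). Put
\[
x=\frac{1-l}{2},
\]
and let $[a,b]$ be the essentially square integrable representation attached to the segment $\nu^a,\dots,\nu^b$, where $\nu=|\det|$. Call $\delta_i$ \emph{critical} if $\delta_i$ or $\delta_i^\vee$ equals $[x,y]$ for some $y$. In that case set $\Delta_i=[x,y]$; otherwise set $\Delta_i=\delta_i$. Our main result is Theorem \ref{thm:main}, which contains the following.

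\begin{Thm}\label{thm:A}
Let $\pi$ be as in \eqref{eq:std}, and let $l$ be an odd integer with $\Theta_l(\pi)\neq0$.
\begin{enumerate}[(i)]
\item $\Theta_l(\pi)\cong\Delta_r\times\dots\times\Delta_1\rtimes\Theta_l(\pi_0)$.
\item $\Theta_l(\pi)$ is uniserial, i.e.\ its subrepresentations form a chain, and it is multiplicity free.
\item Its length is the length of $\Theta_l(\pi_0)$ plus the number of distinct $y<y_0$ such that $[x,y]$ occurs among the $\Delta_i$.
\end{enumerate}
\end{Thm}

The bound $y_0$ is given in \eqref{eq:y0}. It is infinite except possibly at the first occurrence. Theorem \ref{thm:main} also lists the composition factors in order.

For generic $\pi$ and $l<0$, the main theorem of \cite{B} gives an epimorphism
\[
\delta_r\times\dots\times\delta_1\rtimes\theta_l(\pi_0)\twoheadrightarrow\theta_l(\pi)
\]
and the Langlands data of its target. Theorem \ref{thm:A} shows that its source is the full lift, and determines its kernel. In contrast with the tempered case, this kernel can be arbitrarily long (Corollary \ref{cor:generic}). It is natural to ask whether every full lift is uniserial. The answer is no, so the hypothesis \eqref{eq:std} cannot be dropped.

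\begin{Thm}\label{thm:B}
There is an irreducible representation of $\Sp_{10}(F)$ whose full lift to $\Ort(7,7)$ is not uniserial.
\end{Thm}

We do not determine the composition series for arbitrary irreducible $\pi$.

The tempered case of Theorem \ref{thm:A} is Hanzer's theorem, which we use as an input. Part (i) follows from Kudla's filtration, read homologically as in \cite{APS,CZ}. For the rest we apply the filtration to a one-parameter deformation of a critical segment. This gives two intertwining operators whose product vanishes to order exactly one. Their kernels, for different critical segments, turn out to be nested. To control subrepresentations we adapt to classical groups an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which Lapid and M\'inguez \cite{LM2} carried over to $\GL_n(F)$; see \cite{At2} for related results on socles.

Sections \ref{sec:prelim} and \ref{sec:theta} fix notation and collect what we need about tempered representations and Kudla's filtration. Section \ref{sec:int} concerns intertwining operators and does not involve the theta correspondence. In Section \ref{sec:one} we analyze one critical segment and compare two of them. Section \ref{sec:full} proves the main theorem. Section \ref{sec:gen} contains the application to generic representations and the proof of Theorem \ref{thm:B}.

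\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and representations}\label{ss:groups}
A classical group is a symplectic group or a full even orthogonal group, not necessarily quasi-split. Let $\chi_V,\chi_W$ be the quadratic characters attached to the two towers. We use $\times$ and $\rtimes$ for normalized induction, with one convention: $A\rtimes M$ stands for $\chi_VA\rtimes M$ if $M$ is a representation of some $G_n$, and for $\chi_WA\rtimes M$ if $M$ is a representation of some $H_m$. The same twist is understood in Jacquet modules and Langlands data.

A \emph{segment} is an irreducible essentially square integrable representation $\Delta$ of a general linear group, and $e(\Delta)$ is its exponent. The segment $[a,b]$ is the irreducible subrepresentation of $\nu^b\times\dots\times\nu^a$. It \emph{ends} at $b$, and $[a,a-1]$ is empty. We use the results of \cite{Z} on linked segments freely. Two segments $\Delta,\Delta'$ are \emph{independent} if $\Delta$ is linked to neither $\Delta'$ nor $\Delta'^\vee$.

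The composition factors of $\Delta_r\times\dots\times\Delta_1\rtimes M$ do not change if the $\Delta_i$ are permuted or dualized. Hence in \eqref{eq:std} the $\delta_i$ are pairwise independent, and omitting some of them leaves an irreducible representation.

Let $M\mapsto M^\flat$ be the MVW involution, and put $M^*=(M^\flat)^\vee$. On representations of finite length, $*$ is an exact contravariant involution which fixes every irreducible representation. We have $(A\rtimes M)^\flat\cong A\rtimes M^\flat$ and $(A\rtimes M)^*\cong A^\vee\rtimes M^*$ (cf.\ \cite[Lemma 2.2]{AG}). We call $M$ \emph{self-dual} if $M^*\cong M$. A self-dual representation is irreducible if its socle, or its cosocle, is irreducible and occurs in it only once.

Let $q$ be the residue cardinality, $\cO$ the local ring of $\C[q^s,q^{-s}]$ at $s=0$, and $t=1-q^{-s}$. We regard $\nu^s$ as a character with values in $\cO^\times$, and set
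\[
I^+_\Delta(U)=\Delta\nu^s\rtimes U,\qquad I^-_\Delta(U)=\Delta^\vee\nu^{-s}\rtimes U .
\]
If $U$ has finite length, the invariants of a compact open subgroup in these two representations are free $\cO$-modules of the same finite rank.

\subsection{Langlands classification}
Let $\delta_1,\dots,\delta_r$ be segments of positive exponent and let $Y$ be irreducible. We write $L(\delta_r,\dots,\delta_1;Y)$ for the irreducible representation obtained by adjoining the $\delta_i$ to the Langlands data of $Y$. For tempered $Y$ this is the usual Langlands quotient.

If the Langlands data of $Y$ consist of segments $\delta_i$ of $\GL_{k_i}(F)$ and a tempered representation, put $\|Y\|^2=\sum k_ie(\delta_i)^2$. The representation $Y$ occurs once in its standard module, and all other composition factors have smaller norm \cite[XI.2.13]{BW}. The next lemma is well known (cf.\ \cite{T3}).

\begin{Lem}\label{lem:L}
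If $e(\delta)>0$ and $Y$ is irreducible, then $L(\delta;Y)$ is a subquotient of $\delta\rtimes Y$.
\end{Lem}

\begin{proof}
In the Grothendieck group, $Y$ is its standard module plus an integral combination of standard modules of smaller norm. After inducing with $\delta$, only the first term contains $L(\delta;Y)$.
\end{proof}

\subsection{Tempered representations}
We use the local Langlands correspondence in the form of \cite{AG}. Let $\tau$ be an irreducible tempered representation of $G_n$. For an integer $w\ge0$, a \emph{block $w$} of $\tau$ is a summand $\chi_VS_{2w+1}$ of its parameter; for $H_m$ we use $\chi_W$. Let $\mu_\tau(w)$ be the number of blocks $w$. If it is positive, let $\eta_\tau(w)=\pm1$ be the corresponding value of the character of the component group. For symplectic groups we extend this character to be trivial on the central element. We recall three standard facts \cite{AG,MT,Mo}.

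\begin{enumerate}
\item[(T1)] $[-w,w]\rtimes\tau$ is the direct sum of the tempered representations that have two more blocks $w$ and whose character extends that of $\tau$. It is irreducible if $\mu_\tau(w)>0$, and has length two otherwise.
\item[(T2)] Suppose $A\otimes\tau_1$ is an irreducible subquotient of a Jacquet module of $\tau$. Then $A$ has nonnegative central exponent. If $A=\nu^w$ with $w$ an integer, then $\mu_\tau(w)>0$. If $A$ is a product of $h$ copies of $[-w,w]$, then $\mu_\tau(w)\ge2h$.
\item[(T3)] The restriction of the parameter of $\tau$ to the Weil group, through $g\mapsto(g,\mathrm{diag}(|g|^{1/2},|g|^{-1/2}))$, depends only on the cuspidal support and is compatible with parabolic induction. It determines the tempered parameter.
\end{enumerate}

We write $\tau_{w\to w'}$ for the representation obtained by replacing one block $w$ by a block $w'$ of the same sign. This makes sense if $\mu_\tau(w')=0$ or $\eta_\tau(w')=\eta_\tau(w)$.

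\begin{Lem}\label{lem:gap}
Let $1\le a\le y$ be integers. Suppose $\mu_\tau(a-1)\le1$ and $\mu_\tau(w)=0$ for $a\le w<y$. Then every composition factor of $[a,y]\rtimes\tau$ other than $L([a,y];\tau)$ is tempered, and its parameter is that of $\tau$ with a block $a-1$ replaced by a block $y$. In particular, $[a,y]\rtimes\tau$ is irreducible if $\mu_\tau(a-1)=0$.
\end{Lem}

\begin{proof}
The assertion about tempered factors follows from (T3). We argue by descending induction on $a$. Let $Y$ be a non-tempered factor and write $Y=L(\delta;Y')$, where $\delta$ has the largest exponent in the Langlands data of $Y$. Then $Y\hookrightarrow\delta^\vee\rtimes Y'$. By Tadi\'c's formula \cite{T1}, $\delta^\vee\otimes Y'$ occurs in
\[
\bigl([-i,-a]\times[j+1,y]\times A\bigr)\otimes\bigl([i+1,j]\rtimes\tau_1\bigr),\qquad a-1\le i\le j\le y,
\]
for some irreducible $A\otimes\tau_1$ in a Jacquet module of $\tau$. Here $A$ is generic, so it is a product of unlinked segments. Each of them has nonnegative exponent by (T2).

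Since $e(\delta^\vee)<0$, it follows that $i\ge a$ and $\delta^\vee=[-i,c]$ with $c<i\le y$. Hence $j=y$ and $A=[1-a,c]$. If $A$ were nonempty, (T2) would give $c\ge a-1$ and $\mu_\tau(c)>0$. Then $c=a-1$ and $\mu_\tau(a-1)\ge2$, which is excluded. So $\delta=[a,i]$, and $Y'$ occurs in $[i+1,y]\rtimes\tau$. The latter is irreducible by induction. The maximality of $e(\delta)$ now forces $i=y$.
\end{proof}

\section{Theta correspondence}\label{sec:theta}

The target tower is fixed, and lifts to spaces that do not exist are zero. Along with $x=(1-l)/2$ we use
\[
u=\frac{|l|-1}{2}.
\]
Thus $x=u+1\ge1$ if $l<0$, and $x=-u\le0$ if $l>0$.

\subsection{Lifts of tempered representations}
The following is part of \cite[Theorems 4.1, 4.3 and 4.5]{AG}. Parameters are compared after twisting by $\chi_V\chi_W$.

\begin{Thm}[Atobe--Gan]\label{thm:AG}
Let $\pi_0$ be tempered with $\theta_l(\pi_0)\ne0$.
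\begin{enumerate}[(i)]
\item If $l>0$, then $\mu_{\pi_0}(u)>0$, and $\theta_l(\pi_0)$ is tempered with one block $u$ removed. If also $\theta_{l+2}(\pi_0)\neq0$, then $\mu_{\pi_0}(u)$ is odd.
\item If $l<0$, there are two possibilities. Either $\theta_l(\pi_0)$ is tempered with one block $u$ added; this requires $l=-1$ or $\theta_{l+2}(\pi_0)=0$. Or its Langlands data contain a segment $[a,x-1]$ whose exponent is the largest, and all other segments end below $x-1$.
\end{enumerate}
Moreover, let $\tau$ be a tempered representation of an orthogonal group.
\begin{enumerate}
\item[(iii)] One of $\tau$, $\tau\otimes\det$ has a non-zero lift on level $-1$. The inverse of $\theta_{-1}$ is defined on all tempered representations of symplectic groups having a block $0$; it removes one such block and restricts the character. If $\mu_\tau(0)>0$, then $\theta_1(\tau)\ne0$ if and only if $\theta_{-1}(\tau)\neq0$, if and only if $\eta_\tau(0)$ takes a value prescribed by the quadratic space.
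\end{enumerate}
\end{Thm}

The next result is \cite[Corollary 3.9, Propositions 3.11 and 3.12]{H1} together with \cite[Proposition 1.3 and \S1.2]{H2}.

\begin{Thm}[Hanzer]\label{thm:H}
Let $\pi_0$ be tempered with $\Theta_l(\pi_0)\neq0$. Then $\Theta_l(\pi_0)$ is irreducible unless $l>0$ and $\mu_{\pi_0}(u)=2h+1\ge3$. In that case it has length two. Writing $\pi_0=[-u,u]^{\times h}\rtimes\pi_1$, its composition factors are the two summands of $[-u,u]^{\times h}\rtimes\theta_l(\pi_1)$.
\end{Thm}

By Howe duality, $\Theta_l(\pi_0)$ is therefore uniserial, and its endomorphisms are scalars.

\subsection{Kudla's filtration}
For a smooth representation $M$ of $G_n$ put $T_l(M)=(\omega_{m,n}\otimes M^\flat)_{G_n}$. This functor is covariant and right exact, and $T_l(\pi)=\Theta_l(\pi)$ for irreducible $\pi$.

\begin{Prop}\label{prop:K}
For smooth representations $A$ of $\GL_k(F)$ and $M$ of $G_{n-2k}$, there is a natural map
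\[
\kappa_A\colon A\rtimes T_l(M)\longrightarrow T_l(A\rtimes M)
\]
with the following properties.
\begin{enumerate}[(i)]
\item It is an isomorphism if $A$ is $\Delta$ or $\Delta\nu^{\pm s}$ for a segment $\Delta$ not ending at $-x$. It is also an isomorphism if $A$ is irreducible and $\nu^{-x}$ is not in its cuspidal support.
\item The maps for $A=[-y,-x]$ and $A=[-y,-x]\nu^{-s}$ have the same cokernel. It is killed by $t$, and it is a quotient of $[-y,-x-1]\rtimes T_{l-2}(M)$.
\item This cokernel is non-zero if $T_l(M)\neq0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $R^0$ be the Jacquet module of $\omega_{m,n}$ for the Levi subgroup $\GL_k\times G_{n-2k}$. By Frobenius reciprocity, $T_l(A\rtimes M)$ is the space of coinvariants of $R^0\otimes\chi_VA\otimes M^\flat$ under this subgroup. Kudla (\cite[Theorem 2.8]{K}, \cite[Theorem 5.1]{AG}) gives a filtration $R^0\supset\dots\supset R^k\supset R^{k+1}=0$ in which $R^{k-b}/R^{k-b+1}$ is parabolically induced from
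\[
\chi_V\nu^{(b-l)/2}\otimes C_c^\infty(\GL_{k-b})\otimes\omega_{m-2k+2b,\,n-2k}.
\]
The first factor is a character of $\GL_b$. The piece $R^k$ contributes $A\rtimes T_l(M)$, and this defines $\kappa_A$.

For $b\ge1$, the homology of the corresponding piece is computed from the homology of $\GL_b$ with coefficients in $\nu^{(b-l)/2}\otimes A_b$. Here $A_b$ is the Jacquet module of $A$ for $\GL_b\times\GL_{k-b}$, viewed as a representation of $\GL_b$. The action of the Bernstein centre shows that this homology vanishes in all degrees unless the cuspidal support $\{\nu^{-x-b+1},\dots,\nu^{-x}\}$ occurs in $A_b$ (at $s=0$). For a segment, $A_b$ is supported on its last $b$ terms. This proves (i).

In the situation of (ii), the pieces with $b\ge2$ have no coinvariants, since a twisted Steinberg representation of $\GL_b$ has no one-dimensional quotient. The coinvariants of the piece $b=1$ are $[-y,-x-1]\rtimes T_{l-2}(M)$, with $t$ acting by zero. Right exactness gives (ii).

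For (iii) we use zeta integrals, as in \cite{Mi,GI}. Recall how $R^k$ is identified in \cite{K}. In the mixed model, one restricts Schwartz functions to the linear maps between fixed isotropic $k$-spaces in $W_n$ and $V_m$, and projects to the smaller Weil representation. This gives a surjection
\[
R^0\longrightarrow C_c^\infty(\mathrm{Mat}_k)\otimes\omega_{m-2k,n-2k}.
\]
It is $\GL_k\times G_{n-2k}$-equivariant up to a character of $\GL_k$, and it sends $R^k$ into $C_c^\infty(\GL_k)\otimes\omega_{m-2k,n-2k}$. So the cokernel of $\kappa_A$ surjects onto
\[
\bigl(C_c^\infty(\mathrm{Mat}_k)/C_c^\infty(\GL_k)\otimes A\xi\bigr)_{\GL_k}\otimes T_l(M)
\]
for a fixed character $\xi$. The $L$-factor of the Steinberg representation has a pole, which is attained by the Godement--Jacquet integrals \cite{GJ}. Their residue vanishes on $C_c^\infty(\GL_k)$. Hence the first factor is non-zero for some twist $A$ of the Steinberg representation. By (i), this twist must be the one ending at $-x$.
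\end{proof}

\subsection{Moving blocks}

\begin{Lem}\label{lem:move}
Let $\tau$ be tempered and $0\le w<z$. Suppose $\mu_\tau(z)>0$, there are no blocks strictly between $w$ and $z$, and either $\mu_\tau(w)=0$ or $\eta_\tau(w)=\eta_\tau(z)$.
\begin{enumerate}[(i)]
\item $\tau\hookrightarrow[w+1,z]\rtimes\tau_{z\to w}$.
\item If $\mu_\tau(w)$ is odd, then $\tau\hookrightarrow[-w,z]\rtimes\tau^-$, where $\tau^-$ is obtained by removing one block $w$ and one block $z$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) First let $z=w+1$. For symplectic groups the claim follows from the formula for highest derivatives of tempered representations (\cite{At1}, \cite[\S5]{AM}). We transfer it to orthogonal groups using Theorem \ref{thm:AG}(iii).

Put $\tau'=\tau_{z\to w}$. After twisting both representations by $\det$ if necessary, $\xi'=\theta_{-1}(\tau')$ is non-zero. Then $\xi=\xi'_{w\to z}$ satisfies $\theta_1(\xi)=\tau$. The symplectic case gives $\nu^{-z}\rtimes\xi'\twoheadrightarrow\xi$, so $\nu^{-z}\rtimes\Theta_1(\xi')\twoheadrightarrow\tau$ by Proposition \ref{prop:K}(i). Suppose $\tau$ is not a quotient of $\nu^{-z}\rtimes\tau'$. Then it is a quotient of $\nu^{-z}\rtimes\tau''$, where $\tau''$ is the second factor in Theorem \ref{thm:H}. In that case $\mu_{\tau'}(0)\ge2$, so $\mu_\tau(0)>0$ and $\theta_1(\tau)\ne0$. But $\Theta_1(\tau'')=0$, since $\eta_{\tau''}(0)=-\eta_{\tau'}(0)$. This contradicts $\nu^{-z}\rtimes\Theta_1(\tau'')\twoheadrightarrow\Theta_1(\tau)$.

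In general, iteration embeds $\tau$ in $\nu^z\times\dots\times\nu^{w+1}\rtimes\tau_{z\to w}$. It therefore embeds in $A\rtimes\tau_{z\to w}$ for some irreducible subquotient $A$ of $\nu^z\times\dots\times\nu^{w+1}$. If $A\neq[w+1,z]$, then a Jacquet module of $A$ begins with some $\nu^j$ with $w<j<z$. This contradicts (T2).

(ii) Let $\mu_\tau(w)=2h+1$. By (i) and (T1), $\tau$ embeds in $[w+1,z]\times[-w,w]\rtimes\tau^-$. If it does not lie in $[-w,z]\rtimes\tau^-$, then it embeds in $B\rtimes\tau^-$, where $B$ is the Langlands quotient of $[w+1,z]\times[-w,w]$. It then embeds in $B\times[-w,w]^{\times h}\rtimes\tau_1$ for some $\tau_1$.

The product $[w+1,z]\times[-w,w]^{\times(h+1)}$ has length two, its factors being the Langlands quotient and the generic one. So $B\times[-w,w]^{\times h}$ is the Langlands quotient, and it embeds in $[-w,w]^{\times(h+1)}\times[w+1,z]$. Now (T2) gives $\mu_\tau(w)\ge2h+2$, a contradiction.
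\end{proof}

\section{Interlude: intertwining operators}\label{sec:int}

In this section $U$ is a representation of finite length of a classical group. We use the standard intertwining operators
\[
J(\Delta,U)\colon\Delta\nu^s\rtimes U\to\Delta^\vee\nu^{-s}\rtimes U,\qquad
J(A_1,A_2)\colon A_1\nu^s\times A_2\to A_2\times A_1\nu^s .
\]
They are rational in $q^{-s}$ and non-zero. A \emph{multiple} of $J$ means its product with a non-zero rational function. The \emph{leading term} of $J$ is the value at $s=0$ of a multiple which is holomorphic and non-zero there. The following facts are standard \cite[Chapter IV]{W2}.

\begin{enumerate}
\item[(J1)] $J(\Delta,U)$ is functorial in $U$.
\item[(J2)] $J(\Delta,\Delta'\rtimes U)$ is the composition of three maps: the operator moving $\Delta\nu^s$ past $\Delta'$, the map induced by $J(\Delta,U)$, and the operator moving $\Delta^\vee\nu^{-s}$ back past $\Delta'$.
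\item[(J3)] For irreducible $A_1,A_2$, the operator $J(A_1,A_2)$ is holomorphic at $0$ in two cases: if they are segments with $e(A_1)>e(A_2)$, and if $A_2\otimes A_1$ occurs only once in the Jacquet module of $A_1\times A_2$.
\item[(J4)] If $\End(U)=\C$, every non-zero $\cO$-linear intertwining map $I^+_\Delta(U)\to I^-_\Delta(U)$ is a multiple of $J(\Delta,U)$. The same holds in the opposite direction.
\end{enumerate}
In the second case of (J3), the leading term at a pole would give a functional vanishing on the open piece of the geometric lemma, and hence a second occurrence of $A_2\otimes A_1$. In (J4), only the open piece has the required central character over the fraction field of $\cO$.

We say that $\Delta$ \emph{commutes} with $U$ if some multiple of $J(\Delta,U)$ is an isomorphism $I_\Delta^+(U)\to I_\Delta^-(U)$. This holds if $\Delta\rtimes U$ is irreducible. By (J1) and a comparison of ranks, it passes to subquotients of $U$. If $\Delta$ and $\Delta'$ are independent, the outer maps in (J2) have invertible leading terms. So $\Delta$ commutes with $\Delta'\rtimes U$ if and only if it commutes with $U$.

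\begin{Lem}\label{lem:ex}
Let $A_1,A_2$ be irreducible, with $J(A_1,A_2)$ holomorphic at $0$. Let $\varphi\colon A_1\times A_2\rtimes U\to A_2\times A_1\rtimes U$ be induced by its value there. Suppose that subrepresentations $S_i\subseteq A_i\rtimes U$ satisfy
\[
\varphi(A_1\rtimes S_2)\subseteq A_2\rtimes S_1 .
\]
Then there is a subrepresentation $U'\subseteq U$ with $S_2\subseteq A_2\rtimes U'$ and $A_1\rtimes U'\subseteq S_1$.
\end{Lem}

\begin{proof}
Define $U'$ by $\{v(1):v\in S_2\}=A_2\otimes U'$. The first inclusion is then clear.

Write the underlying space as $X_1\oplus X_2\oplus V_0\oplus X_2^*\oplus X_1^*$, with $A_i$ a representation of $\GL(X_i)$. Let $P$ be the stabilizer of $X_1$, and $\overline N$ the unipotent radical of the stabilizer of $X_1^*$. Let $H'$ be the isometry group of $X_1\oplus V_0\oplus X_1^*$, and put $P'=P\cap H'$ and $\overline N'=\overline N\cap H'$. The operator $\varphi$ is given by integration over $N=\mathrm{Hom}(X_1,X_2)\subseteq\overline N$.

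Take $a\in A_1$, $v\in S_2$ and $\Phi\in C_c^\infty(\overline N)$. Let $f\in A_1\rtimes S_2$ be supported in $P\overline N$, with $f(\bar n)=\Phi(\bar n)\,a\otimes v$. For $n\in N$ and $h\in H'$, the spaces $(nh)^{-1}X_1$ and $h^{-1}X_1$ agree modulo $X_2$, which is orthogonal to $X_1^*$. Hence $nh\in P\overline N$ if and only if $h\in P'\overline N'$. It follows that $(\varphi f)|_{H'}$ is supported in $P'\overline N'$, and that
\[
(\varphi f)(\bar n')=\Bigl(\int_N\Phi(n\bar n')\,dn\Bigr)\,a\otimes v(1),\qquad \bar n'\in\overline N' .
\]
All these integrals have compact support, so analytic continuation does not affect the formula. The function in parentheses is an arbitrary element of $C_c^\infty(\overline N')$.

By hypothesis $(\varphi f)|_{H'}\in A_2\otimes S_1$. So $S_1$ contains every element of $A_1\rtimes U'$ supported in $P'\overline N'$. These elements generate $A_1\rtimes U'$.
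\end{proof}

Call a segment $\Delta$ \emph{good} if $e(\Delta)>0$, or if $\Delta$ and $\Delta^\vee$ have disjoint cuspidal supports. Then $J(\Delta,\Delta^\vee)$ is holomorphic at $0$ by (J3). The next proof follows the idea of \cite{KKKO}.

\begin{Prop}\label{prop:key}
Let $\Delta$ be good, and let $R\colon\Delta\rtimes U\to\Delta^\vee\rtimes U$ be the value at $0$ of a holomorphic multiple of $J(\Delta,U)$. For every subrepresentation $S\subseteq\Delta\rtimes U$ there is a subrepresentation $U'\subseteq U$ such that
\[
\Delta\rtimes U'\subseteq S\qquad\text{and}\qquad R(S)\subseteq\Delta^\vee\rtimes U' .
\]
\end{Prop}

\begin{proof}
Put $M=\Delta\rtimes U$. Since $\Delta\times\Delta$ is irreducible, the leading term of $J(\Delta,\Delta)$ is a scalar. By (J2), some holomorphic multiple $\widetilde J$ of $J(\Delta,M)$ has the value $\varphi\circ(1\rtimes R)$ at $0$, where $\varphi$ comes from $J(\Delta,\Delta^\vee)$. By (J1), this map sends $\Delta\rtimes S$ into $\Delta^\vee\rtimes S$. Thus $\varphi(\Delta\rtimes R(S))\subseteq\Delta^\vee\rtimes S$, and Lemma \ref{lem:ex} applies.
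\end{proof}

\begin{Cor}\label{cor:key}
Let $\sigma$ be irreducible.
\begin{enumerate}[(i)]
\item If $\Delta$ is good, then $\Delta\rtimes\sigma$ has a unique irreducible quotient, namely the image of the leading term of $J(\Delta,\sigma)$. It occurs only once in $\Delta\rtimes\sigma$, and together with $\Delta$ it determines $\sigma$.
\item If $e(\Delta)\neq0$, then $\Delta$ commutes with $\sigma$ if and only if $\Delta\rtimes\sigma$ is irreducible.
\item If $\Delta_1,\dots,\Delta_r$ are pairwise independent, have non-zero exponents and commute with $\sigma$, then $\Delta_r\times\dots\times\Delta_1\rtimes\sigma$ is irreducible.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) Let $R$ be the leading term. By Proposition \ref{prop:key}, every proper subrepresentation lies in $\ker R$. This proves the first assertion.

The operator $\widetilde J$ of the preceding proof vanishes at $0$ on $\Delta\rtimes\ker R$. It therefore vanishes on $\Delta\rtimes Y$ for every subquotient $Y$ of $\ker R$. It does not vanish for $Y=M/\ker R$, since otherwise $\varphi(\Delta\rtimes\im R)\subseteq\Delta^\vee\rtimes\ker R$, contrary to Lemma \ref{lem:ex}. So $M/\ker R$ is not a subquotient of $\ker R$.

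Suppose that $\sigma'\not\cong\sigma$ gives the same quotient $Q$. Put $U=\sigma\oplus\sigma'$, and let $S$ be the kernel of the sum of the two maps onto $Q$. In Proposition \ref{prop:key} we must have $U'=0$. So the leading term of $J(\Delta,U)$ kills $S$. But it preserves the two summands, and $S$ projects onto each of them. The leading term would be zero, which is absurd.

(ii) By (J4), $\Delta$ commutes with $\sigma$ if and only if $\Delta^\vee$ does. One of them is good, so (i) applies. Part (iii) follows by induction.
\end{proof}

The first part of the last lemma is the analogue of a standard fact for $\GL_n$ (cf.\ \cite[\S2]{LM1}).

\begin{Lem}\label{lem:small}
\begin{enumerate}[(i)]
\item Let $a<x\le y$, and suppose $[a,x-1]\rtimes\sigma_1\twoheadrightarrow\sigma$ with $\sigma_1,\sigma$ irreducible. Then there is a non-zero map $[a,y]\rtimes\sigma_1\to[x,y]\rtimes\sigma$.
\item Let $e(\delta)>0$, let $\tau$ be tempered, and let $\Sigma$ be a product of unitary segments independent of $\delta$. If $\Sigma\rtimes\tau=\bigoplus\tau_i$, then $\Sigma\rtimes L(\delta;\tau)\cong\bigoplus L(\delta;\tau_i)$.
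\end{enumerate}
\end{Lem}

\begin{proof}
(i) Use the embedding $[a,y]\hookrightarrow[x,y]\times[a,x-1]$. Evaluation at $1$ maps $[a,y]$ onto $[x,y]\otimes[a,x-1]$. Hence evaluation at $1$ maps $[a,y]\rtimes\sigma_1$ onto $[x,y]\otimes([a,x-1]\rtimes\sigma_1)$. So the composition with the projection to $[x,y]\rtimes\sigma$ is non-zero.

(ii) By (J2), both sides are isomorphic to the image of $J(\delta,\Sigma\rtimes\tau)$ at $s=0$.
\end{proof}

\section{One critical segment}\label{sec:one}

Fix a tempered representation $\pi_0$ with $U=\Theta_l(\pi_0)\ne0$, and put $\mu=\mu_{\pi_0}(u)$.

\begin{Lem}\label{lem:noncrit}
Suppose $\Delta\rtimes\pi_0$ is irreducible and neither $\Delta$ nor $\Delta^\vee$ ends at $-x$. Then $\Delta$ commutes with $U$.
\end{Lem}

\begin{proof}
Apply $T_l$ to the isomorphism $I^+_\Delta(\pi_0)\cong I^-_\Delta(\pi_0)$, and use Proposition \ref{prop:K}(i) and (J4).
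\end{proof}

For the rest of this section we assume that
\[
\Delta=[x,y],\qquad x+y\neq0,\qquad \Delta\rtimes\pi_0\text{ is irreducible}.
\]
Since $\Delta$ does not end at $-x$, we have $\Theta_l(\Delta\rtimes\pi_0)\cong\Delta\rtimes U$. For any $w\ge x$ put
\[
Z_w=[-w,-x-1]\rtimes\Theta_{l-2}(\pi_0).
\]

\subsection{A pair of operators}
Consider the composition
\[
\kappa\colon I^-_\Delta(U)\longrightarrow T_l(I^-_\Delta(\pi_0))\cong T_l(I^+_\Delta(\pi_0))\cong I^+_\Delta(U).
\]
By Proposition \ref{prop:K}, its cokernel is a non-zero quotient of $Z_y$ and is killed by $t$. Comparing ranks, we see that $\kappa$ is injective. So there is a map $\lambda\colon I^+_\Delta(U)\to I^-_\Delta(U)$ with
\begin{equation}\label{eq:t}
\kappa\lambda=t,\qquad\lambda\kappa=t .
\end{equation}
By (J4), both maps are multiples of standard operators.

They therefore induce maps satisfying \eqref{eq:t} for every subquotient of $U$. By (J2) they also induce such maps for every subquotient $Y$ of $\Pi\rtimes U$, where $\Pi$ is a product of segments independent of $\Delta$. Let $\kappa_0,\lambda_0$ be their values at $0$. For such $Y$, equation \eqref{eq:t} allows us to define
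\[
K_y(Y)=\im\kappa_0=\ker\lambda_0\subseteq\Delta\rtimes Y,\qquad C_y(Y)=(\Delta\rtimes Y)/K_y(Y)\cong\im\lambda_0 .
\]
These have the following properties.
\begin{enumerate}
\item[(P1)] $K_y$ and $C_y$ are exact. Indeed, $C_y(Y)$ is the cokernel of the injective map $\kappa$, so the snake lemma applies.
\item[(P2)] Under $\Delta\times\Pi\cong\Pi\times\Delta$, the subrepresentation $K_y(\Pi\rtimes U)$ corresponds to $\Pi\rtimes K_y(U)$.
\item[(P3)] $\Delta$ commutes with $Y$ if and only if $K_y(Y)=0$ or $C_y(Y)=0$.
\item[(P4)] If $Y$ is irreducible, then $K_y(Y)$ and $C_y(Y)$ are self-dual. Indeed, by (J4), applying $*$ to $\kappa$ or $\lambda$ multiplies it by a unit.
\item[(P5)] $C_y(U)$ is a non-zero quotient of $Z_y$, and $C_y(\theta_l(\pi_0))\ne0$. The second assertion holds because $\Delta\rtimes U$ has a unique maximal subrepresentation, by Howe duality.
\end{enumerate}

\begin{Lem}\label{lem:Z}
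Let $x\le w\le y$, and suppose $\Delta$ is not linked to $[-w,-x]$. Then $\Delta$ commutes with $Z_w$.
\end{Lem}

\begin{proof}
The inclusion $\Delta\subseteq[-w,-x]$ would give $y\le-x\le w\le y$, which is excluded. So $[-w,-x]$ is contained in $\Delta$, or is disjoint from $\Delta$ and not adjacent to it. In both cases $y\neq-x-1$, and $[-w,-x-1]$ is not linked to $\Delta$. The dual segment $[x+1,w]$ is contained in $\Delta$, so $[-w,-x-1]$ and $\Delta$ are independent. Finally, $\Delta$ commutes with $\Theta_{l-2}(\pi_0)$ by Lemma \ref{lem:noncrit} on level $l-2$.
\end{proof}

\begin{Prop}\label{prop:chain}
Let $\Delta'=[x,y']$ with $y'\le y$ and $x+y'\ne0$. Suppose that $\Delta\times\Delta'\rtimes\pi_0$ is irreducible. Then, inside $\Delta\times\Delta'\rtimes U\cong\Delta'\times\Delta\rtimes U$,
\[
\Delta'\rtimes K_y(U)\subseteq\Delta\rtimes K_{y'}(U).
\]
Moreover, $\Delta$ commutes with $C_{y'}(U)$, and $\Delta'$ commutes with $K_y(U)$.
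\end{Prop}

\begin{proof}
By (P5) and Lemma \ref{lem:Z}, $\Delta$ commutes with $C=C_{y'}(U)$. By (P1) and (P2), the image of $\Delta'\rtimes K_y(U)$ in $\Delta\rtimes C$ is $K_y(C)$. By (P3) this image is zero or everything. In the second case, $\Delta\times\Delta'\rtimes U$ would be the sum of the two proper subrepresentations in the statement. This contradicts Howe duality, since it is the full lift of $\Delta\times\Delta'\rtimes\pi_0$. The inclusion follows.

By (P2), the inclusion says that $\Delta'\rtimes K_y(U)\subseteq K_{y'}(\Delta\rtimes U)$. So $C_{y'}(K_y(U))=0$, and (P3) gives the last assertion.
\end{proof}

\subsection{The extra composition factor}
Define
\[
E_y=\begin{cases}K_y(U),&x+y>0,\\ C_y(U),&x+y<0.\end{cases}
\]

\begin{Prop}\label{prop:one}
\begin{enumerate}[(i)]
\item If $x+y>0$, then $E_y$ is irreducible or zero, and it lies in $\Delta\rtimes\soc U$. If also $l>0$ and $\mu\ge2$, then $K_y(\theta_l(\pi_0))=0$.
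\item If $x+y<0$, then $E_y$ is irreducible, so $E_y=\theta_l(\Delta\rtimes\pi_0)$. It is tempered or of the form $L([-y,u-1];\tau)$ with $\tau$ tempered.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $\theta=\theta_l(\pi_0)$ and $\Sigma=[-u,u]$.

(i) If $l<0$, then $U$ is irreducible and $\Delta^\vee$ is good. So $\im\kappa_0$ is irreducible or zero by Corollary \ref{cor:key}(i).

Let $l>0$, so that $y>u$ and $\Delta$ contains $\Sigma$. The representation $\pi_0^+=\Sigma\rtimes\pi_0$ is irreducible. Proposition \ref{prop:K}(i), used for the lift from $H$ to $G$ on level $-l$, gives
\[
T_{-l}(\Sigma\rtimes\theta)\cong\Sigma\rtimes\Theta_{-l}(\theta)\twoheadrightarrow\pi_0^+ .
\]
Hence $\theta_l(\pi_0^+)$ is a summand of $\Sigma\rtimes\theta$. By Proposition \ref{prop:K}(ii) and (iii), it is also a quotient of $Z_u$. So $\Delta$ commutes with it, by Lemma \ref{lem:Z}.

If $\mu\ge2$, then $\Sigma\rtimes\theta$ is irreducible, and hence $\Delta$ commutes with $\theta$. By (P3) and (P5), $K_y(\theta)=0$. This settles the case of even $\mu$, where $U=\theta$.

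Let $\mu\ge3$ be odd, and put $\sigma=\soc U$. Then $E_y=K_y(\sigma)$ is self-dual, and
\[
E_y\hookrightarrow[u+1,y]\rtimes(\Sigma\rtimes\sigma).
\]
Here $\Sigma\rtimes\sigma$ is irreducible and $[u+1,y]^\vee$ is good. By the dual of Corollary \ref{cor:key}(i), the right-hand side has an irreducible socle which occurs only once. So $E_y$ is irreducible or zero. Since $C_y$ of an irreducible representation is irreducible or zero by Corollary \ref{cor:key}(i), the length of $\Delta\rtimes U$ is at most three.

Let $\mu=1$. The representation $\Delta\rtimes\pi_0^+$ is irreducible by Corollary \ref{cor:key}(ii), so the preceding case applies to $\pi_0^+$. With Theorem \ref{thm:H}, it shows that $\Sigma\times\Delta\rtimes U$ has length at most three. By Lemma \ref{lem:small}(ii), the quotient $\Sigma\rtimes L(\Delta;U)$ has length two. So the radical of $\Delta\rtimes U$, which contains $E_y$, has length at most one.

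(ii) Here $-u\le y<u$, so $l\ge3$ and $Z_y=[-y,u-1]\rtimes\Theta_{l-2}(\pi_0)$. The composition factors of $\Theta_{l-2}(\pi_0)$ are tempered and distinct. The segment $[-y,u-1]$ is empty, unitary, or of positive exponent. In each case, every irreducible quotient of $Z_y$ has the form stated in (ii) and occurs only once in $Z_y$.

The representation $C_y(\theta)$ is a non-zero self-dual quotient of $Z_y$. By Howe duality it has a unique irreducible quotient. It is therefore irreducible, which proves (ii) if $U$ is irreducible.

Let $Y$ be a composition factor of $U$. The norm of $L(\Delta^\vee;Y)$ exceeds that of every factor of $Z_y$. So $K_y(Y)\ne0$, and hence $K_y(Y)=L(\Delta^\vee;Y)$.

Now suppose that $U$ is reducible. Write $\pi_0=\Sigma^{\times h}\rtimes\pi_1$ as in Theorem \ref{thm:H}, and put $U_1=\Theta_l(\pi_1)$. Since $\Delta\rtimes\pi_1$ is irreducible, the preceding discussion applies to $\pi_1$. The composition factors of $\Delta\rtimes U$ are those of
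\[
\Sigma^{\times h}\rtimes L(\Delta^\vee;U_1)\qquad\text{and}\qquad\Sigma^{\times h}\rtimes C_y(U_1).
\]
By Lemma \ref{lem:small}(ii) and (T1), the first has length two. The second is irreducible for the same reasons, because the tempered part of $C_y(U_1)$ has a block $u$ by Theorem \ref{thm:AG}(i). Thus $\Delta\rtimes U$ has length three, while $K_y(U)$ has length two.
\end{proof}

In case (ii), $E_y$ is a small lift, so its parameter is given by \cite{BH}. We now compute $E_y$ in case (i). Put $\sigma=\soc U$. Let $z$ be the smallest block of $\pi_0$ with $z\ge u$ if $l<0$, and with $z>u$ if $l>0$. Put $z=\infty$ if there is none. Define
\begin{equation}\label{eq:y0}
y_0=\begin{cases}
z,& l<0,\ \sigma\text{ is tempered},\ z<\infty\text{ and }\eta_\sigma(z)\neq\eta_\sigma(u),\\
u,& l>0\text{ and }\mu\text{ is even},\\
\infty,&\text{otherwise.}
\end{cases}
\end{equation}
By Theorem \ref{thm:AG}, $y_0=\infty$ whenever $\theta_{l+2}(\pi_0)\neq0$.

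\begin{Prop}\label{prop:E}
Let $x+y>0$. If $y\ge y_0$, then $E_y=0$. If $y<y_0$, then $E_y$ is given as follows.
\begin{enumerate}[(a)]
\item Let $\sigma$ be non-tempered. Then $E_y$ is obtained by replacing the segment $[a,x-1]$ in the Langlands data of $\sigma$ by $[a,y]$.
\item Let $\sigma$ be tempered and $l<0$. If $y\le z$, then $E_y=\sigma_{u\to y}$. If $y>z$, then $E_y=L([-z,y];\sigma^-)$, where $\sigma^-$ is $\sigma$ with one block $u$ and one block $z$ removed.
\item Let $l>0$. Then $y\ge z$. If $y=z$, then $E_y$ is $\sigma$ with one block $u$ and one block $z$ added, both of sign $\eta_\sigma(z)$. If $y>z$, then $E_y=L([-z,y];\sigma_{z\to u})$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{prop:one}, $\Delta\rtimes\sigma$ has length at most two. It is a quotient of a standard module, with cosocle $L(\Delta;\sigma)$. So any other composition factor that we find in it must be $E_y$. We first treat $y<y_0$.

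(a) We have $[a,x-1]\rtimes\sigma_1\twoheadrightarrow\sigma$, where $\sigma_1$ has the remaining Langlands data. Lemma \ref{lem:small}(i) gives a non-zero map $[a,y]\rtimes\sigma_1\to\Delta\rtimes\sigma$. Its source is a quotient of a standard module. So $L([a,y];\sigma_1)$ occurs in $\Delta\rtimes\sigma$.

(b) If $y\le z$, then $\mu_\sigma(u)=1$, and Lemma \ref{lem:move}(i) embeds $\sigma_{u\to y}$ in $\Delta\rtimes\sigma$. If $y>z$, then $[-z,u]\rtimes\sigma^-\twoheadrightarrow\sigma$. This follows from (T1) when $z=u$, and from Lemma \ref{lem:move}(ii) when $z>u$. We conclude as in (a).

(c) Here $\mu$ is odd. Suppose $y<z$. By Lemma \ref{lem:move}(ii), adding blocks $u$ and $y$ of a common admissible sign to $\theta_l(\pi_0)$ gives a tempered subrepresentation of $\Delta\rtimes\theta_l(\pi_0)$. If $\mu=1$, both signs are admissible, and the length would be at least three. If $\mu\ge3$, this induced representation is irreducible by Proposition \ref{prop:one}(i). Both are contradictions, so $y\ge z$.

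By Theorem \ref{thm:H}, $U$ has a composition factor $\sigma'$ with $\mu_{\sigma'}(u)=0$ or $\eta_{\sigma'}(u)=\eta_{\sigma'}(z)$. If $y=z$, Lemma \ref{lem:move}(ii) embeds the stated representation, formed from $\sigma'$, in $\Delta\rtimes\sigma'$. If $y>z$, Lemma \ref{lem:move}(i) gives $[-z,x-1]\rtimes\sigma'_{z\to u}\twoheadrightarrow\sigma'$, and we conclude as in (a). In both cases $\Delta\rtimes\sigma'$ is reducible. So $\sigma'=\sigma$ by Proposition \ref{prop:one}(i).

Finally, let $y\ge y_0$. If $l>0$, then $E_y=0$ by Proposition \ref{prop:one}(i). Let $l<0$, so that $u<z\le y$. Put $\Delta'=[x,z]$. By Lemma \ref{lem:gap}, $\Delta'\rtimes\pi_0$ is irreducible, so $E_z$ is defined.

Suppose $E_z\ne0$. By Lemma \ref{lem:gap} it is tempered, has no blocks in $[u,z-1]$, and has at least two blocks $z$. By Lemma \ref{lem:move}(i) it embeds in $\Delta'\rtimes\sigma'$ for a tempered $\sigma'$ with $\eta_{\sigma'}(u)=\eta_{\sigma'}(z)$. It also embeds in $\Delta'\rtimes\sigma$. Since $\Delta'^\vee$ is good, Corollary \ref{cor:key}(i) gives $\sigma'\cong\sigma$. This contradicts $\eta_\sigma(u)\ne\eta_\sigma(z)$.

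Hence $E_z=0$. The representation $\Delta\times\Delta'\rtimes\pi_0$ is irreducible by Corollary \ref{cor:key}(iii), so Proposition \ref{prop:chain} gives $E_y=0$.
\end{proof}

Propositions \ref{prop:one} and \ref{prop:E} show that, for either sign of $x+y$, we have $E_y\ne0$ exactly when $y<y_0$. They also show that the Langlands data of $E_y$ never contain a critical segment.

\section{The full lifts}\label{sec:full}

Let $\pi$ be as in \eqref{eq:std}. If $\Delta_i=[x,y]$ is critical and $y<y_0$, put
\[
F_y=L(\delta_r,\dots,\widehat{\delta_i},\dots,\delta_1;E_y),
\]
where the hat denotes omission. This depends only on $y$, and not on the choice of $i$.

\begin{Thm}\label{thm:main}
For every odd $l$ we have
\[
\Theta_l(\pi)\cong\Delta_r\times\dots\times\Delta_1\rtimes\Theta_l(\pi_0).
\]
If this representation is non-zero, it is uniserial and multiplicity free. From the top to the socle, its composition factors are:
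\begin{enumerate}[(1)]
\item the $F_y$ with $x+y<0$, in increasing order of $y$;
\item the $L(\delta_r,\dots,\delta_1;Y)$, where $Y$ runs through the composition factors of $\Theta_l(\pi_0)$ from the top to the socle;
\item the $F_y$ with $x+y>0$, in increasing order of $y$.
\end{enumerate}
\end{Thm}

\begin{proof}
Since $\pi$ is irreducible, it is isomorphic to $\Delta_r\times\dots\times\Delta_1\rtimes\pi_0$ for any order of the factors. No $\Delta_i$ ends at $-x$, so Proposition \ref{prop:K}(i) gives the isomorphism.

The listed representations are pairwise distinct. Indeed, the Langlands data of $F_y$ contain the critical segment belonging to $y$ once less than those of $\pi$, while the data of all the other listed representations contain it at least as often as those of $\pi$.

Renumber the segments as follows. First come the critical $[x,y]$ with $x+y>0$, in increasing order of $y$. Next come the critical ones with $x+y<0$, in decreasing order of $y$. The non-critical segments come last. Put
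\[
X_0=U=\Theta_l(\pi_0),\qquad X_i=\Delta_i\rtimes X_{i-1}.
\]
Each $X_i$ is the full lift of an irreducible standard module. We prove the theorem for $X_i$ by induction; the case $i=0$ is Theorem \ref{thm:H}.

Write $\Delta=\Delta_i$, $X=X_{i-1}$ and $\Pi=\Delta_{i-1}\times\dots\times\Delta_1$. Call a subrepresentation of $X_i$ \emph{induced} if it equals $\Delta\rtimes X'$ for some $X'\subseteq X$. By induction, the induced subrepresentations form a chain.

\medskip
\noindent\underline{Case 1: $\Delta$ is not critical.}
By Lemma \ref{lem:noncrit}, $\Delta$ commutes with $U$, and hence with $X$. Proposition \ref{prop:key}, applied with $R$ invertible, shows that every subrepresentation of $X_i$ is induced. So $X_i$ is uniserial, and its factors are the $\Delta\rtimes Y$ with $Y$ a factor of $X$. By Lemma \ref{lem:L}, $\Delta\rtimes Y=L(\delta_i;Y)$.

\medskip
In the other two cases $\Delta=[x,y]$ is critical, and we put $N=K_y(X)$. By (P2),
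\[
N\cong\Pi\rtimes K_y(U),\qquad X_i/N\cong\Pi\rtimes C_y(U).
\]
If $\Delta_{i-1}=[x,y']$ with $y'\le y$, then Proposition \ref{prop:chain}, induced with the remaining segments, gives
\begin{equation}\label{eq:N}
N\subseteq\Delta\rtimes K_{y'}(X_{i-2}),\qquad\text{with equality if }y'=y .
\end{equation}

\medskip
\noindent\underline{Case 2: $x+y>0$.}
By Proposition \ref{prop:chain}, every segment in $\Pi$ commutes with $E_y$. So $N\cong\Pi\rtimes E_y$ is irreducible or zero, by Corollary \ref{cor:key}(iii). We also have $N\subseteq\Delta\rtimes\soc X$. For $i=1$ this is Proposition \ref{prop:one}(i). For $i>1$ it follows from \eqref{eq:N}, because $K_{y'}(X_{i-2})$ is irreducible or zero by the previous step. Thus $K_y(X/X')=0$ for every non-zero $X'\subseteq X$.

Let $S\subseteq X_i$. Proposition \ref{prop:key} with $R=\lambda_0$ gives $X'\subseteq X$ such that $\Delta\rtimes X'\subseteq S$ and
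\[
S/(\Delta\rtimes X')\subseteq K_y(X/X').
\]
If $X'\neq0$, then $S$ is induced. If $X'=0$, then $S\subseteq N$. So every subrepresentation is induced or equal to $N$, and $X_i$ is uniserial.

\medskip
\noindent\underline{Case 3: $x+y<0$.}
Every segment in $\Pi$ is of the form $[x,y']$ with $y'\ge y$, so it commutes with $E_y$ by Proposition \ref{prop:chain}. Hence $X_i/N\cong\Pi\rtimes E_y$ is irreducible. By Howe duality, $N$ contains every proper subrepresentation of $X_i$.

Let $S\subseteq N$. Apply Proposition \ref{prop:key} to the good segment $\Delta^\vee$, the map $R=\kappa_0$ and the subrepresentation $\kappa_0^{-1}(S)$. We obtain $X'\subseteq X$ with
\[
K_y(X')\subseteq S\subseteq N\cap(\Delta\rtimes X')=K_y(X'),
\]
where the equality follows from (P1). If $X'=X$, then $S=N$. Otherwise $\Delta\rtimes X'\subseteq N$, and $S=\Delta\rtimes X'$. Again every subrepresentation is induced or equal to $N$, and $X_i$ is uniserial.

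\medskip
It remains to identify the factors in Cases 2 and 3. If $E_y=0$, or if $\Delta_i=\Delta_{i-1}$, then $N$ is itself induced; in the latter case this follows from \eqref{eq:N}. We then conclude as in Case 1.

Otherwise, let $Y_0$ be the socle of $X$ in Case 2 and its top in Case 3. For every other factor $Y$ of $X$, the representation $\Delta\rtimes Y$ is irreducible and equals $L(\delta_i;Y)$. The representation $\Delta\rtimes Y_0$ has length at most two. It contains $L(\delta_i;Y_0)$, and it contains
\[
\Pi\rtimes E_y=L(\delta_{i-1},\dots,\delta_1;E_y).
\]
These two differ, since $\delta_i$ does not occur in the Langlands data of the second. So exactly one new factor $F_y$ appears: at the bottom in Case 2, and at the top in Case 3. This gives the stated list for $X_i$.
\end{proof}

Theorem \ref{thm:A} follows.

\section{Generic representations and a counterexample}\label{sec:gen}

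A generic representation has no lifts on levels $l>1$ \cite[\S4]{B}. For $l\le1$ we have $\Delta_i=\delta_i$ for all $i$, and only the factors (2) and (3) occur in Theorem \ref{thm:main}.

\begin{Cor}\label{cor:generic}
Let $\pi$ be generic with standard module \eqref{eq:std}, and let $l<0$. Then
\[
\Theta_l(\pi)\cong\delta_r\times\dots\times\delta_1\rtimes\theta_l(\pi_0).
\]
Let $y_1<\dots<y_d$ be the distinct integers $y$ for which $[x,y]$ occurs among the $\delta_i$. If $\theta_{l+2}(\pi)\ne0$, then $\Theta_l(\pi)$ is uniserial with factors
\[
\theta_l(\pi),\ F_{y_1},\ \dots,\ F_{y_d}
\]
from the top to the socle. For each odd $l<0$, every positive integer is the length of the full lift on level $l$ of some generic representation.
\end{Cor}

\begin{proof}
Only the last assertion needs proof. Let $\pi_0$ be the trivial representation of $\Ort(0)$. It has no blocks, it lifts to every level $l<0$, and $y_0=\infty$. The standard module
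\[
[x,x+d-1]\times\dots\times[x,x+1]\times[x,x]\rtimes\pi_0
\]
is irreducible by Lemma \ref{lem:gap} and Corollary \ref{cor:key}(iii). It is generic by heredity, and its lift has length $d+1$.
\end{proof}

The source group in this example does not depend on $l$. So arbitrarily long lifts occur even in the stable range.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\pi_0$ be the trivial representation of $\Sp_0$, and lift to the split tower with $l=-3$, so that $x=2$. Put $\tau=\theta_{-1}(\pi_0)$ and $\sigma=\Theta_{-3}(\pi_0)=L(\nu;\tau)$.

Let $B$ be the Langlands quotient of $[3,4]\times[2,3]$, and put $A=\nu^2\times B$. Then $A$ is irreducible, by the criterion for products of essentially Speh representations \cite{T2}. The minimal Jacquet module of $B$ has the exponents $(3,2,4,3)$ and $(3,4,2,3)$. Neither begins or ends with $2$. By (J3), both $J(\nu^2,B)$ and $J(B,\nu^2)$ are holomorphic at $0$. Their values are isomorphisms, inverse to each other up to a scalar.

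The representation $\pi=A\rtimes\pi_0$ of $\Sp_{10}(F)$ is irreducible. Indeed, $\nu^a\rtimes\pi_0$ and $\nu^a\times\nu^{-b}$ are irreducible for $a,b\ge2$. Factoring the intertwining operator into rank one operators therefore gives $\pi\cong A^\vee\rtimes\pi_0=\pi^*$. Also, $A\otimes\pi_0$ occurs only once in the Jacquet module of $\pi$. So the socle of $\pi$ is irreducible and occurs once, and the claim follows. By Proposition \ref{prop:K}(i),
\[
\Theta_{-3}(\pi)\cong\nu^2\times B\rtimes\sigma .
\]

By Theorem \ref{thm:main}, $\nu^2\rtimes\sigma$ is reducible. We claim that $B\rtimes\sigma$ is reducible too. In the Grothendieck group,
\[
B=[3,4]\times[2,3]-[2,4]\times\nu^3 .
\]
By Proposition \ref{prop:E}(a) and Lemma \ref{lem:L}, the representation $[3,4]\times[2,3]\rtimes\sigma$ contains
\[
L([3,4],[2,3],\nu;\tau)\qquad\text{and}\qquad L([3,4],[1,3];\tau).
\]
On the other hand, $[2,4]\times\nu^3\rtimes\sigma$ is the full lift of an irreducible standard module. By Theorem \ref{thm:main}, its only factors are $L([2,4],\nu^3,\nu;\tau)$ and $L([1,4],\nu^3;\tau)$. So both displayed representations occur in $B\rtimes\sigma$.

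Choose non-zero proper subrepresentations $S_1\subset\nu^2\rtimes\sigma$ and $S_2\subset B\rtimes\sigma$. Then $B\rtimes S_1$ and $\nu^2\rtimes S_2$ are subrepresentations of $\Theta_{-3}(\pi)$. If one contained the other, Lemma \ref{lem:ex} would give a non-zero proper subrepresentation of $\sigma$. Hence $\Theta_{-3}(\pi)$ is not uniserial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} J.~Adams, D.~Prasad and G.~Savin, \emph{Euler--Poincar\'e characteristic for the oscillator representation}, in: Representation theory, number theory, and invariant theory, Progr. Math. 323, 2017.

\bibitem{At1} H.~Atobe, \emph{Jacquet modules and local Langlands correspondence}, Invent. Math. 219 (2020).

\bibitem{At2} H.~Atobe, \emph{On the socles of certain parabolically induced representations of $p$-adic classical groups}, arXiv:2109.12819.

\bibitem{AG} H.~Atobe and W.~T.~Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. 210 (2017).

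\bibitem{AM} H.~Atobe and A.~M\'inguez, \emph{The explicit Zelevinsky--Aubert duality}, Compos. Math. 159 (2023).

\bibitem{B} P.~Baki\'c, \emph{Theta lifts of generic representations for dual pairs $(\Sp_{2n},\Ort(V))$}, arXiv:1811.04293.

\bibitem{BH} P.~Baki\'c and M.~Hanzer, \emph{Theta correspondence for $p$-adic dual pairs of type I}, J. Reine Angew. Math. 774 (2021).

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{CZ} R.~Chen and J.~Zou, \emph{Big Theta equals small theta generically}, arXiv:2309.06343.

\bibitem{GI} W.~T.~Gan and A.~Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}, Invent. Math. 206 (2016).

\bibitem{GT} W.~T.~Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).

\bibitem{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, 1972.

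\bibitem{H1} M.~Hanzer, \emph{On the Mui\'c conjecture---the irreducibility of the big theta lift}, arXiv:2510.10389.

\bibitem{H2} M.~Hanzer, \emph{On the Mui\'c conjecture II---the structure of the big theta lift}, arXiv:2612.09534.

\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem{K} S.~S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem{LM1} E.~Lapid and A.~M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. 22 (2016).

\bibitem{LM2} E.~Lapid and A.~M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

\bibitem{Mi} A.~M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

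\bibitem{Mo} C.~M\oe glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614, 2014.

\bibitem{MT} C.~M\oe glin and M.~Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Mu1} G.~Mui\'c, \emph{A proof of Casselman--Shahidi's conjecture for quasi-split classical groups}, Canad. Math. Bull. 44 (2001).

\bibitem{Mu2} G.~Mui\'c, \emph{On the structure of theta lifts of discrete series for dual pairs $(\Sp(n),\Ort(V))$}, Israel J. Math. 164 (2008).

\bibitem{T1} M.~Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra 177 (1995).

\bibitem{T2} M.~Tadi\'c, \emph{Irreducibility criterion for representations induced by essentially unitary ones (case of non-archimedean $\GL(n,\mathcal A)$)}, Glas. Mat. 49 (2014).

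\bibitem{T3} M.~Tadi\'c, \emph{On reducibility and unitarizability for classical $p$-adic groups, some general results}, Canad. J. Math. 61 (2009).

\bibitem{W1} J.-L.~Waldspurger, \emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p\ne2$}, Israel Math. Conf. Proc. 2, 1990.

\bibitem{W2} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{Z} A.~V.~Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980).

\end{thebibliography}

\end{document}
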